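\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\per}{per}
\newcommand{\loc}{\mathrm{loc}}
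\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title{On the image of the $p$-adic period map for mixed Tate motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzistamatiou and \"Unver identified the $p$-adic period of an extension of Tate motives with a Bloch--Kato logarithm. We determine which periods occur for longer motives: for a graded unipotent group generated in degree one, the period map has dense image at any finite set of finite places. We also show that, once there are enough units, one auxiliary place from a set of density one makes the local Tannaka groups embed freely in the motivic one.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $E$ be a number field of degree $d$ and $S$ a finite set of finite places. Mixed Tate motives over the ring $\OO_S$ of $S$-integers are the graded modules over a free graded Lie algebra $\mf{m}_S$ \cite{DG}. For a place $x\notin S$ above a prime $p$, Chatzistamatiou and \"Unver construct an $E_x$-valued point $\eta^{ur}_x$ of the corresponding pro-unipotent group \cite{CU}. If $U$ is a unipotent group over $\Q$ whose Lie algebra $\mf{u}$ is positively graded, this gives a period map on graded homomorphisms,
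$$
\per_x:\Hom(\mf{m}_S,\mf{u})\to U(E_x),\qquad \rho\mapsto\rho(\eta_x^{ur}).
$$
For $U=\mathbb{G}_a$ in degree $n$ the source is $\Ext^1(\Q(0),\Q(n))$. The main theorem of \cite{CU} says that $\per_x$ is then the $p$-adic realization followed by the Bloch--Kato logarithm. This identity has since been extended to non-abelian groups, and beyond mixed Tate motives \cite{DCW}, \cite{CDC}.

The identity does not say which local classes, or equivalently which periods, occur. For $n\geq2$ the group $\Ext^1(\Q(0),\Q(n))$ has dimension $r_2$ or $r_1+r_2$, whatever $S$ is, while the local groups above $p$ have total dimension $d$. For $E=\Q$ its period map is zero if $n$ is even, and is not known in general to be non-zero if $n$ is odd. Our main result is that all periods, in all degrees, occur as soon as $\mf{u}$ is generated in degree one.

\begin{thm*}[Theorem~\ref{thm-main}]
Suppose that $\mf{u}$ is generated in degree one, and let $T$ be a finite set of finite places of $E$. There is a finite set $S$, disjoint from $T$, such that
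$$
(\per_x)_{x\in T}:\Hom(\mf{m}_S,\mf{u})\to\prod_{x\in T}U(E_x)
$$
has dense image. With coefficients in $\Q_p$, it is surjective onto the product of the factors above $p$.
\end{thm*}

The hypothesis on $\mf{u}$ is necessary if $E$ is not totally real and $T$ contains all places above some prime. The theorem implies that every unipotent triangular matrix over $E_x$ is a limit of period matrices of mixed Tate motives over $E$. Its proof shows that every mixed Tate representation of the Galois group of $E_x$ with no gap in its weights, crystalline or not, comes from a motive over $E$ with coefficients in $\Q_p$. For arbitrary $\mf{u}$, we show that the only obstructions come from everywhere unramified motives (Corollary~\ref{cor-criterion}).

Here $S$ depends on $\mf{u}$. Our second result treats all degrees with one finite set of places. Let $\mf{h}_S$ be the free product, over $x\mid p$, of the graded Lie algebras of the local Tannaka groups of \cite{CU}, taken semistable if $x\in S$ and crystalline otherwise. Realization gives a homomorphism $r_S:\mf{h}_S\to\mf{m}_S\otimes\Q_p$.

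\begin{thm*}[Theorem~\ref{thm-free}]
Suppose that $r_S$ is injective in degree one and that $\rk\OO_S^\times>d$. Then $r_{S\cup\{q\}}$ is injective for a set of places $q$ of density one.
\end{thm*}

Such sets $S$ exist for all $E$ and $p$, and the auxiliary place cannot be omitted. In particular, the homomorphism $H_\tau\to G_\omega\otimes\Q_p$ of \cite{CU} is always a closed immersion, and the homogeneous components of $\log\eta_x^{ur}$ in the Lie algebra of $MT(\OO_x)$ satisfy no Lie relation. For $E=\Q$, any prime $\ell\neq p$ and almost all primes $q$, every mixed Tate representation of the Galois group of $\Q_p$ is a subquotient of the realization of a motive over $\Z[1/p\ell q]$. Two primes never suffice.

Both theorems are unconditional. The closest results known to us are the following. Kim proved that the unipotent Albanese map has Zariski dense image \cite{K2}, and that for fixed $S$ the global classes are not Zariski dense in deep quotients of the fundamental group of $\mathbb{P}^1_\Q\setminus\{0,1,\infty\}$ \cite{K1}. For $E=\Q$ and $p\notin S$, the second theorem would follow from Yamashita's $p$-adic period conjecture \cite{Y}. Its analogue for profinite Galois groups is a theorem of Chenevier and Clozel \cite{CC}. Our use of auxiliary places and Poitou--Tate duality follows a method familiar from the Grunwald problem and from Taylor--Wiles systems. The use of Brauer's theorem in \S\ref{sec-lifting} is modelled on Shafarevich's shrinking argument \cite[Chapter~IX]{NSW}.

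\section{Mixed Tate representations and auxiliary places}

\subsection{Local and global Lie algebras}

\subsubsection{}
Lie algebras are graded in positive degrees, and modules are graded and finite dimensional. Homomorphisms and derivations preserve degrees. The object $\Q(n)$ has degree $n$. We write $*$ for the free product and $\Lie(P)$ for the free Lie algebra on $P$. The letters $S,\Sigma,Q,T$ denote finite sets of finite places of $E$. We fix a prime $p$, and denote by $S_p$ the set of places above $p$ and by $\chi$ the cyclotomic character.

\subsubsection{}\label{sec-local}
Let $x\in S_p$, and let $\Gamma_x$ be the absolute Galois group of $E_x$. Let $\mc{L}_x$ be the free $\Q_p$-Lie algebra on one copy of the dual space $E_x^\vee$ in each positive degree, and let $\epsilon_x$ be the tautological element of the completion of $\mc{L}_x\otimes_{\Q_p}E_x$. Crystalline mixed Tate representations of $\Gamma_x$ are the same as $\mc{L}_x$-modules, and the logarithmic point is $\exp(\epsilon_x)$ \cite[Proposition~1.3.8, Corollary~1.4.5]{CU}. For a finite dimensional $\Q_p$-Lie algebra $\mf{u}$ we have a bijection
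\begin{equation}\label{eq-local}
\Hom(\mc{L}_x,\mf{u})\xrightarrow{\ \cong\ }\mf{u}\otimes_{\Q_p}E_x,\qquad\lambda\mapsto\lambda(\epsilon_x).
\end{equation}

Fix the branch $\log p=0$. Every mixed Tate representation is semistable. Its monodromy operator is subject only to $N\phi=p\phi N$, so it is an arbitrary endomorphism of degree one of the underlying graded $\Q_p$-space. Thus mixed Tate representations of $\Gamma_x$ are the modules over $\mf{h}_x=\mc{L}_x*\Lie(N_x)$, with $N_x$ of degree one.

Let $\mf{h}$ be the free product of the $\mf{h}_x$ for $x\in S_p$. It is free, and its space $\mf{e}_n$ of generators of degree $n$ has dimension $d$ for $n\geq2$.

\subsubsection{}\label{sec-global}
Put $\mf{g}_S=\mf{m}_S\otimes\Q_p$. A $\mf{g}_S$-module is called a motive over $\OO_S$ with coefficients in $\Q_p$. By \cite{DG}, $\mf{g}_S$ is free on spaces $\mf{s}_n$ of degree $n$, dual to $K_{2n-1}(\OO_S)\otimes\Q_p$. Hence, by \cite{Bo},
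\begin{equation}\label{eq-borel}
\dim\mf{s}_1=\rk\OO_S^\times,\qquad\dim\mf{s}_n+\dim\mf{s}_{n+1}=d\quad(n\geq2).
\end{equation}
If $Q$ is disjoint from $S$, the valuations $v_q$, $q\in Q$, are independent elements of degree one in $\mf{g}_{S\cup Q}$. A section of the projection $\mf{g}_{S\cup Q}\to\mf{g}_S$ gives
\begin{equation}\label{eq-product}
\mf{g}_{S\cup Q}\cong\mf{g}_S*\Lie(v_q:q\in Q).
\end{equation}

Realization gives homomorphisms $r:\mf{h}\to\mf{g}_S$, compatible with these projections. The element $r(N_x)$ is a non-zero multiple of $v_x$ if $x\in S$, and is zero otherwise \cite[Example~1.3.13]{CU}. In the second case $\eta_x^{ur}=\exp(r(\epsilon_x))$.

\subsubsection{}
For $\Sigma\supset S_p$, let $\Gamma_\Sigma$ be the Galois group of the maximal extension of $E$ unramified at the finite places outside $\Sigma$. By Soul\'e's theorem, $H^2(\Gamma_\Sigma,\Q_p(n))=0$ for $n\geq2$, and realization induces isomorphisms
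$$
\Ext^1_{MT(\OO_\Sigma)}(\Q(0),\Q(n))\otimes\Q_p\cong H^1(\Gamma_\Sigma,\Q_p(n))\qquad(n\geq1);
$$
see \cite{S}, \cite{HM} and \cite[Appendix~A]{BKL}. Since $\mf{g}_\Sigma$ is free, realization is therefore an equivalence between $\mf{g}_\Sigma$-modules and mixed Tate representations of $\Gamma_\Sigma$. We use the same letter for a module and its realization. If $V$ is concentrated in positive degrees, then classifying the extensions of $\Q_p(0)$ by $V$ gives
\begin{equation}\label{eq-der}
\Der(\mf{g}_\Sigma,V)=H^1(\Gamma_\Sigma,V),\qquad
\Der(\mf{h},V)=H^1_{\loc}(V):=\bigoplus_{x\in S_p}H^1(\Gamma_x,V).
\end{equation}
Composition with $r$ corresponds to localization.

\subsection{Universal modules and Frobenius elements}\label{sec-frob}

\subsubsection{}
In this subsection we fix $S$ with $\mf{s}_1\neq0$, and put $\Sigma=S\cup S_p$.

\begin{definition}\label{def-V}
Let $J\supset\{1,2\}$ be a finite set of positive integers. The $\mf{g}_S$-module $V(J)=\bigoplus_{j\in J}V_j$ is defined by
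$$
V_1=\Q_p,\qquad V_j=\bigoplus_{i\in J,\ i<j}\mf{s}_{j-i}\otimes V_i\quad(j>1).
$$
A generator $\sigma\in\mf{s}_m$ sends $v\in V_i$ to $\sigma\otimes v$ if $i+m\in J$, and to $0$ otherwise.
\end{definition}

The module $V(J)$ is generated by $V_1$. For $J=\{1,\dots,N\}$ it is the free module on one generator of degree one, truncated above degree $N$.

\subsubsection{}\label{sec-ell}
Let $V=V(J)$ and $W=V^\vee(1)$. The degrees of $W$ are among the $1-j$, $j\in J$, and $W_0=\Q_p$ is a subrepresentation. Put $Y=H^1(\Gamma_\Sigma,W)$, with trivial action, and let
$$
0\to W\to\widetilde W\to Y\to0
$$
be the extension whose connecting map is the identity of $Y$. Let $H$ be the image of $\Gamma_\Sigma$ in $\GL(\widetilde W)$. It is a compact $p$-adic Lie group, and $\chi$ factors through it because $V_2\neq0$. Let $H^\circ\subset H$ be the set where $\chi$ has infinite order. It is open, has measure one, and contains the Frobenius elements $\Fr_q$ for all $q\notin\Sigma$.

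For $g\in H^\circ$, let $\widetilde W^{(i)}$ be the generalized eigenspace of $g$ for the eigenvalue $\chi(g)^i$. The space $\widetilde W^{(0)}$ is an extension of $Y$ by $W_0$. On it, $g-1$ induces a map $Y\to W_0$, which we denote by $\ell(g)\in Y^\vee$. As maps $\widetilde W/W\to W_0$, we have
\begin{equation}\label{eq-ell}
(g-1)\prod_{j\in J,\ j>1}\bigl(g-\chi(g)^{1-j}\bigr)=\ell(g)\prod_{j\in J,\ j>1}\bigl(1-\chi(g)^{1-j}\bigr).
\end{equation}
In particular $\ell$ is analytic.

\begin{lemma}\label{lem-submersion}
The map $\ell:H^\circ\to Y^\vee$ is a submersion.
\end{lemma}

\begin{proof}
Fix $g\in H^\circ$. The Lie algebra $\mf{l}$ of $H$ is stable under conjugation by $g$. Hence $\mf{l}=\bigoplus_{k\in\Z}\mf{l}^{(k)}$, with $\mf{l}^{(k)}\widetilde W^{(i)}\subset\widetilde W^{(i+k)}$. An element $\xi\in\mf{l}^{(0)}$ induces on $\widetilde W^{(0)}$ a map $\bar\xi:Y\to W_0$, and $\ell(g\exp(t\xi))=\ell(g)+t\bar\xi$ for small $t$. So it suffices to show that an element $y\in Y$ killed by all the $\bar\xi$ is zero.

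We claim that for $i<0$ no non-zero $w\in\widetilde W^{(i)}$ is killed by all $\mf{l}^{(k)}$ with $k>0$. Such a $w$ lies in $W$. The eigenspaces of $g$ split the weight filtration of $W$, and $H$ acts on the graded piece of degree $i$ by $\chi^i$. Hence $\mf{l}^{(k)}w=0$ also for $k<0$, and an open subgroup of $H$ acts on $w$ by $\chi^i$. Averaging $\chi(h)^{-i}hw$ over the cosets of this subgroup does not change the image of $w$ in the graded piece, so it gives an embedding $\Q_p(i)\to W$. Dually, $V$ has a quotient $\Q_p(1-i)$. This is impossible because $V$ is generated in degree one.

Now lift $y$ to $\tilde y\in\widetilde W^{(0)}$. Then $\mf{l}^{(k)}\tilde y=0$ for all $k\geq0$. Suppose that $\xi\tilde y\neq0$ for some $\xi\in\mf{l}^{(i)}$, with $i$ maximal. By the claim there are $k>0$ and $\xi'\in\mf{l}^{(k)}$ with
$$
[\xi',\xi]\tilde y=\xi'\xi\tilde y\neq0,
$$
contradicting the choice of $i$. So $\tilde y$ is fixed by an open subgroup. Restriction to an open subgroup is injective on $H^1$, hence $y=0$.
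\end{proof}

\begin{lemma}\label{lem-duality}
Let $\beta:H^1_{\loc}(V)\to Y^\vee$ be given by the sum of the local Tate pairings at the places above $p$.
\begin{enumerate}
\item The map $\beta$ is surjective.
\item Let $Q$ be disjoint from $\Sigma$. If $\beta(z)$ lies in the span of the $\ell(\Fr_q)$, $q\in Q$, then $z$ is the localization of a class in $H^1(\Gamma_{\Sigma\cup Q},V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Poitou--Tate duality \cite[Chapter~VIII]{NSW}, with coefficients in $\Q_p$.

For (1) we must show that $H^1(\Gamma_\Sigma,W)\to H^1_{\loc}(W)$ is injective. Consider first the graded pieces. For $\Q_p$ injectivity holds because every $\Z_p$-extension ramifies above $p$. For $\Q_p(1-j)$ with $j\geq2$, the local $H^1$ vanishes at places not above $p$. The kernel is therefore dual to a subspace of $H^2(\Gamma_\Sigma,\Q_p(j))=0$. The case of $W$ follows by induction along the weight filtration, since $H^0(\Gamma_x,\Q_p(1-j))=0$ for $j\geq2$.

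For (2), it suffices that $z$ be orthogonal to every $y\in H^1(\Gamma_{\Sigma\cup Q},W)$ which is trivial at all places of $(\Sigma\cup Q)\setminus S_p$. Such a class is unramified at $Q$, so it lies in $Y$. For $q\in Q$ it has a lift to $\widetilde W$ fixed by $\Fr_q$, so $\ell(\Fr_q)(y)=0$. Hence $\beta(z)(y)=0$.
\end{proof}

\begin{proposition}\label{prop-linear}
Let $S\supset S_p$, and let $M$ be a $\mf{g}_S$-module generated in degree one. There is a set $Q$, disjoint from any given finite set, such that $\Der(\mf{g}_{S\cup Q},M)\to\Der(\mf{h},M)$ is surjective.
\end{proposition}

\begin{proof}
For large $N$, the module $M$ is a quotient of a sum of copies of $V=V(\{1,\dots,N\})$. The functor $\Der(\mf{h},-)$ is exact because $\mf{h}$ is free, so we may take $M=V$. By Chebotarev's theorem, the Frobenius elements at the places outside a finite set are dense in $H$. By Lemma~\ref{lem-submersion}, finitely many of the $\ell(\Fr_q)$ span $Y^\vee$. Now apply Lemma~\ref{lem-duality}(2) and \eqref{eq-der}.
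\end{proof}

\subsection{Zeros in analytic families}

\subsubsection{}
The next lemma will allow one Frobenius element to satisfy infinitely many conditions, provided that each of them fails only in codimension two. Let $R=\Q_p\langle s\rangle$ be the Tate algebra and $G\subset\GL_m(R)$ a compact subgroup. For $a\in\Z_p$, let $G_a$ be the image of $G$ under $s\mapsto a$. It is a $p$-adic Lie group.

\begin{lemma}\label{lem-zeros}
Let $F_1,\dots,F_k$ be polynomials in the matrix entries with coefficients in $R$. Suppose that the set of $g\in G$ with $F_1(g)=\dots=F_k(g)=0$ has measure zero. Then there is an open set $\Omega\subset G$ of measure one with the following property. For all $g\in\Omega$ and all $a\in\Z_p$, the ideal generated by the $F_i|_{s=a}$ in the ring of formal power series on $G_a$ at $g(a)$ is the unit ideal or has height at most one.
\end{lemma}

\begin{proof}
Put $\delta(g)=\dim_{\Q_p}R/(F_1(g),\dots,F_k(g))$. It suffices to work in a neighbourhood of a point $g_0$ where one of the $F_i$, say $F_1$, is non-zero. Let $G'\subset G$ be a sufficiently small open subgroup. For $g\in g_0G'$ and $h_1,\dots,h_e\in G'$, the matrix
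$$
g_t=g\,h_1^{t_1}\cdots h_e^{t_e}
$$
has entries in $\Q_p\langle s,t_1,\dots,t_e\rangle$, and $|F_1(g_t)-F_1(g_0)|<|F_1(g_0)|$ in the Gauss norm. By Weierstrass division, $\Q_p\langle s,t\rangle/(F_1(g_t))$ is free over $\Q_p\langle t\rangle$ with basis $1,s,\dots,s^{b-1}$, where $b$ is the Weierstrass degree of $F_1(g_0)$. Thus
$$
A=\Q_p\langle s,t\rangle/(F_1(g_t),\dots,F_k(g_t))
$$
is finite over $\Q_p\langle t\rangle$, and its fibre at $t\in\Z_p^e$ has dimension $\delta(g_t)$. Weierstrass division also expresses $\delta(g)$ as the corank of a matrix depending continuously on $g$. Hence the set $\Omega_0\subset g_0G'$ where $\delta$ takes its minimum is open.

We show that $\Omega_0$ has full measure in $g_0G'$. Take $e=1$ and $h=h_1\neq1$. The fibre dimension of $A$ is at least its generic rank, with equality for all but finitely many $t$. So if a coset of $h^{\Z_p}\cong\Z_p$ meets $\Omega_0$, all but finitely many of its points lie in $\Omega_0$. By Fubini's theorem, $\Omega_0h^{-1}\setminus\Omega_0$ has measure zero. Finitely many of the sets $\Omega_0h^{-1}$, $h\in G'$, cover $g_0G'$, which proves the assertion.

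Now let $g\in\Omega_0$ and $a\in\Z_p$. Choose the $h_i$ so that the $\log h_i(a)$ form a basis of the Lie algebra of $G_a$, and so close to $1$ that $g_t\in\Omega_0$ for all $t\in\Z_p^e$. Then $t$ is a system of coordinates on $G_a$ at $g(a)$. The fibre dimension of $A$ is constant on the Zariski dense set $\Z_p^e$, so it equals the generic rank. Therefore $A$ is free locally at $t=0$. Its localization at $(s,t)=(a,0)$ is thus zero or of dimension $e$. In the second case the quotient by $s-a$ has dimension at least $e-1$. The completion of this quotient is $\Q_p[[t]]$ modulo the ideal in the statement.
\end{proof}

\section{Periods of mixed Tate motives over a number field}

\subsection{Lifting local homomorphisms}\label{sec-lifting}

\begin{thm}\label{thm-lift}
Let $\mf{u}$ be a finite dimensional $\Q_p$-Lie algebra, and let $\mf{n}\subset\mf{u}$ be the ideal generated by a subspace $\mf{n}_1\subset\mf{u}_1$. Let $S\supset S_p$, and let $\bar\rho:\mf{g}_S\to\mf{u}/\mf{n}$ be surjective. Then there is a set $Q$, disjoint from any given finite set, with the following property. For every $\lambda:\mf{h}\to\mf{u}$ lifting $\bar\rho\circ r$, there is $\rho:\mf{g}_{S\cup Q}\to\mf{u}$ lifting $\bar\rho$ with $\rho\circ r=\lambda$.
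\end{thm}

\begin{proof}
\emph{Reduction to a universal case.} Let $N$ be the largest degree of $\mf{u}$. Let $\mf{f}$ be the quotient of $\mf{g}_S*\Lie(\mf{n}_1)$ by the degrees above $N$, and let $\mf{k}\subset\mf{f}$ be the ideal generated by $\mf{n}_1$. Denote by $\lambda_0$ the composite $\mf{h}\to\mf{g}_S\to\mf{f}$.

A lift $\mf{g}_S\to\mf{u}$ of $\bar\rho$ defines a homomorphism $\mf{f}\to\mf{u}$. It is surjective on abelianizations, hence surjective, and so it maps $\mf{k}$ onto $\mf{n}$. Since $\mf{h}$ is free, every $\lambda$ as in the statement lifts to a homomorphism $\mf{h}\to\mf{f}$ congruent to $\lambda_0$ modulo $\mf{k}$. Let $X_{\loc}$ be the set of all homomorphisms satisfying this congruence. Let $X_Q$ be the set of homomorphisms $\mf{g}_{S\cup Q}\to\mf{f}$ lifting the projection to $\mf{f}/\mf{k}$. Both are finite dimensional affine spaces over $\Q_p$, and composition with $r$ is a polynomial map $X_Q\to X_{\loc}$. It suffices to make this map surjective.

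\emph{A surjective point above $\lambda_0$.} Let $P$ be the span of the $v_q$, $q\in Q$. Use \eqref{eq-product} to grade the enveloping algebra of $\mf{g}_{S\cup Q}$ also by the degree in $P$. Let $e$ run through a basis of $\mf{e}_1\oplus\dots\oplus\mf{e}_N$. The part of $r(e)$ of degree zero in $P$ is the image of $e$ in $\mf{g}_S$. For $1\leq i\leq N$, the part of degree $i$ lies in a sum of copies of $P^{\otimes i}$, whose number does not depend on $Q$. We obtain a number, independent of $Q$, of multilinear forms on $P^\vee$ of degrees between $1$ and $N$.

If $Q$ is large enough, these forms vanish identically on a subspace $L\subset P^\vee$ of dimension $\dim\mf{n}_1$. Indeed, suppose that they vanish on a smaller subspace $L'$. Insert a variable vector $w$ from a complement of $L'$ in a non-empty set of arguments, and basis vectors of $L'$ in the others. This gives a bounded number of homogeneous polynomials in $w$, of degrees between $1$ and $N$. By Brauer's theorem \cite{Br}, such a system has a non-trivial zero over $\Q_p$ once the number of variables is large enough. The forms then vanish on $L'+\Q_pw$.

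The identity of $\mf{g}_S$ and the surjection $P\to L^\vee\cong\mf{n}_1$ now define a surjective $\rho_0\in X_Q$ with $\rho_0\circ r=\lambda_0$.

\emph{Conclusion.} Since $\rho_0$ is surjective, it makes $\mf{k}$ a $\mf{g}_{S\cup Q}$-module generated in degree one. The differential of $X_Q\to X_{\loc}$ at $\rho_0$ is the map
$$
\Der(\mf{g}_{S\cup Q},\mf{k})\to\Der(\mf{h},\mf{k}).
$$
By Proposition~\ref{prop-linear} it becomes surjective after enlarging $Q$. By the implicit function theorem, the image of $X_Q$ then contains a neighbourhood of $\lambda_0$.

For $t\in\Q_p^\times$, let $\theta_t$ be the automorphism of $\mf{f}$ which is the identity on the image of $\mf{g}_S$ and multiplication by $t$ on $\mf{n}_1$. It acts compatibly on $X_Q$ and $X_{\loc}$. For every $\lambda\in X_{\loc}$, the point $\theta_t\circ\lambda$ tends to $\lambda_0$ as $t\to0$. Hence $\lambda$ is in the image.
\end{proof}

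\begin{corollary}\label{cor-criterion}
Let $\mf{u}$ be any finite dimensional $\Q_p$-Lie algebra. For $\lambda:\mf{h}\to\mf{u}$ the following are equivalent.
\begin{enumerate}
\item The homomorphism $\lambda$ factors through $r:\mf{h}\to\mf{g}_S$ for some $S$.
\item There is a graded subalgebra $\mf{v}\subset\mf{u}$ containing $\lambda(\mf{h})$, such that the induced map $\mf{h}\to\mf{v}/(\mf{v}_1)$ is the composite of $r$ and a surjection $\mf{g}_\emptyset\to\mf{v}/(\mf{v}_1)$.
\end{enumerate}
Here $(\mf{v}_1)$ is the ideal of $\mf{v}$ generated by $\mf{v}_1$.
\end{corollary}

\begin{proof}
Given (1), let $\mf{v}$ be the image of $\mf{g}_S$. The map $\mf{g}_S\to\mf{v}/(\mf{v}_1)$ kills the valuations, so it factors through $\mf{g}_\emptyset$. Given (2), apply Theorem~\ref{thm-lift} to $\mf{v}$ and $(\mf{v}_1)$, with $S=S_p$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm-main}
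Let $U$ be a unipotent group over $\Q$ with graded Lie algebra $\mf{u}$, and let $T$ be a finite set of finite places of $E$. If $\mf{u}$ is generated in degree one, there is a finite set $S$, disjoint from $T$, such that the following hold.
\begin{enumerate}
\item For every prime $p$, the period map
$$
\Hom(\mf{m}_S,\mf{u}\otimes\Q_p)\to\prod_{x\in T,\ x\mid p}U(E_x)
$$
is surjective.
\item The period map $\Hom(\mf{m}_S,\mf{u})\to\prod_{x\in T}U(E_x)$ has dense image.
\end{enumerate}
Conversely, suppose that $E$ is not totally real and that $T\supset S_p$ for some $p$. If \textup{(2)} holds for some $S$, then $\mf{u}$ is generated in degree one.
\end{thm}

\begin{proof}
We may assume that $T$ is a union of sets $S_p$. For each such $p$, apply Theorem~\ref{thm-lift} to the set $S_p$ and to $\mf{n}=\mf{u}\otimes\Q_p$. We obtain a set $Q(p)$ disjoint from $T$. Let $S$ be the union of the $Q(p)$.

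Let $u_x\in U(E_x)$ be given for $x\in S_p$. By \eqref{eq-local} there is $\lambda:\mf{h}\to\mf{u}\otimes\Q_p$ with $\lambda(\epsilon_x)=\log u_x$ and $\lambda(N_x)=0$ for all $x\in S_p$. Write $\lambda=\rho\circ r$, with $\rho$ defined on $\mf{g}_{S_p\cup Q(p)}$. Then $\rho(v_x)=0$ for $x\in S_p$, so $\rho$ factors through $\mf{g}_{Q(p)}$, which is a quotient of $\mf{g}_S$. By \ref{sec-global} we have $\rho(\eta_x^{ur})=u_x$. This proves (1).

Since $\mf{m}_S$ is free, the homomorphisms $\mf{m}_S\to\mf{u}$ are the rational points of a finite dimensional affine space over $\Q$. They are dense in the product, over the finitely many primes $p$ considered, of its sets of $\Q_p$-points. The maps in (1) are continuous, so (2) follows.

If $\mf{u}$ is not generated in degree one, it has a one-dimensional quotient of some degree $n\geq2$. The periods above $p$ of this quotient lie in a $\Q_p$-subspace of $\bigoplus_{x\mid p}E_x$ of dimension at most $\dim\mf{s}_n\leq r_1+r_2$. If $E$ is not totally real, this subspace is proper.
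\end{proof}

\begin{corollary}\label{cor-matrices}
Let $h_0,\dots,h_n$ be positive integers.
\begin{enumerate}
\item Consider the mixed Tate motives over $E$ which are unramified at $T$, with an isomorphism of the associated graded object with $\bigoplus_i\Q(i)^{h_i}$. Their period matrices $(\eta_x^{ur})_{x\in T}$ are dense in the product, over $x\in T$, of the groups of unipotent block lower triangular matrices over $E_x$ with blocks of sizes $h_0,\dots,h_n$.
\item For each $x\mid p$, let $V_x$ be a mixed Tate representation of $\Gamma_x$ with associated graded object $\bigoplus_i\Q_p(i)^{h_i}$. There is a motive over $E$ with coefficients in $\Q_p$ whose realization restricts to $V_x$ for every $x\mid p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Lie algebra $\mf{u}=\bigoplus_{i<j}\Hom(\Q^{h_i},\Q^{h_j})$ is generated in degree one, because no $h_i$ is zero. Apply Theorem~\ref{thm-main} for (1). For (2), the $V_x$ define a homomorphism $\mf{h}\to\mf{u}\otimes\Q_p$ by \ref{sec-local}, and Theorem~\ref{thm-lift} applies.
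\end{proof}

\begin{remark}
Let $n\geq1$ and $c\in E_x$, and let $\exp(c)$ be the extension of $\Q_p(0)$ by $\Q_p(n)$ given by the Bloch--Kato exponential. By (2) there is a motive over $E$, with coefficients in $\Q_p$, whose realization at $x$ is
$$
\exp(c)\oplus\Q_p(1)\oplus\dots\oplus\Q_p(n-1).
$$
By the local computation in the proof of \cite[Theorem~2.3.3]{CU}, its period matrix has the entry $c$ in the corner and no other non-zero entry off the diagonal. Thus every value of the exponential is reached by a motive over $E$, even when $\Ext^1_{MT(E)}(\Q(0),\Q(n))=0$.
\end{remark}

\subsection{One auxiliary place for all degrees}

\subsubsection{}\label{sec-hyp}
Let $\mf{h}_S$ be the quotient of $\mf{h}$ by the ideal generated by the $N_x$ with $x\notin S$. It is free, and $r$ induces $r_S:\mf{h}_S\to\mf{g}_S$. In degree one, $r_S$ is dual, up to normalization, to the map
$$
\OO_S^\times\otimes\Q_p\to\Bigl(\bigoplus_{x\mid p}E_x\Bigr)\oplus\Q_p^{S\cap S_p}
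$$
given by logarithms and valuations \cite[Example~1.3.13]{CU}. By weak approximation, every $S$ satisfies the hypotheses of the next theorem after adding finitely many places not above $p$.

\begin{thm}\label{thm-free}
Suppose that $r_S$ is injective in degree one and that $\rk\OO_S^\times>d$. Then
$$
r_{S\cup\{q\}}:\mf{h}_S\to\mf{g}_{S\cup\{q\}}
$$
is injective for a set of places $q\notin S\cup S_p$ of density one.
\end{thm}

The proof needs two lemmas. We keep the hypotheses of the theorem and the notation of \S\ref{sec-frob}. We take $V=V(J)$, where either $J=\{1,\dots,n\}$ with $n\geq2$, or $J=\{1,2,3,4,n\}$ with $n\geq6$.

\subsubsection{}
Let $Z\subset\Der(\mf{h},V)$ be the space of derivations vanishing on $\mf{h}_1$. An element $D\in Z$ is given by arbitrary linear maps $\mf{e}_j\to V_j$ for $j\in J$, $j>1$. Let $V^D\subset V$ be the $\mf{g}_S$-submodule generated by $D(\mf{h})$. Then $V_1^D=0$, and
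$$
V^D_j=D(\mf{e}_j)+\bigoplus_{i\in J,\ i<j}\mf{s}_{j-i}\otimes V_i^D.
$$
So, for $j>1$, the space $V_j/V_j^D$ is the cokernel of the induced map
$$
D_j:\mf{e}_j\to\bigoplus_{i\in J,\ i<j}\mf{s}_{j-i}\otimes(V_i/V_i^D).
$$
We call $D$ \emph{regular} if $D_j$ is injective for all $j\in J$, $j>1$.

\begin{lemma}\label{lem-regular}
There is an integer $\mu$ such that $\dim V^D\leq\mu$ for all $D\in Z$, with equality exactly when $D$ is regular. For $J=\{1,2,3,4,n\}$ it depends on $n$ only through its parity. The derivations which are not regular form a Zariski closed cone of codimension at least two in $Z$.
\end{lemma}

\begin{proof}
Put $\mu_1=0$ and $\mu_j=d+\sum_{i\in J,\,i<j}\mu_i\dim\mf{s}_{j-i}$, and let $\mu=\sum_{j\in J}\mu_j$. We have
$$
\dim V_j^D=\rk D_j+\sum_{i\in J,\ i<j}\dim V_i^D\dim\mf{s}_{j-i}.
$$
With \eqref{eq-borel}, this gives the first two assertions. The condition $\dim V^D<\mu$ defines a closed cone.

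We show by induction that the target of $D_j$ has dimension at least $d+1$, and hence that $V_j/V_j^D\neq0$. If $j-1\in J$, this follows from $\dim\mf{s}_1>d$. Otherwise $j=n\geq6$, and it follows from $\sum_{i=1}^4\dim\mf{s}_{n-i}=2d$.

When the values of $D$ on the generators of degree less than $j$ are fixed, $D_j$ is an arbitrary linear map from a space of dimension $d$ to a space of dimension at least $d+1$. Such maps fail to be injective in codimension at least two. This holds over an algebraic closure of $\Q_p$ as well, and proves the last assertion.
\end{proof}

\subsubsection{}\label{sec-B}
By hypothesis and \ref{sec-global}, $r:\mf{h}\to\mf{g}_\Sigma$ is injective in degree one. Since $\mf{g}_\Sigma$ is free, the composite
\begin{equation}\label{eq-degree-one}
H^1(\Gamma_\Sigma,V)\to H^1_{\loc}(V)\to H^1_{\loc}(\Q_p(1))
\end{equation}
is surjective. The kernel of the second map is $Z$. A right inverse of the composite therefore gives a projection $\pi:H^1_{\loc}(V)\to Z$ such that $z-\pi(z)$ always comes from $H^1(\Gamma_\Sigma,V)$.

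Let $B\subset Y^\vee$ be the set of $b$ such that $\pi(\beta^{-1}(b))$ contains no regular derivation. It is a Zariski closed cone. Since $\pi$ and $\beta$ are surjective linear maps, Lemma~\ref{lem-regular} shows that $B$ has codimension at least two.

\begin{lemma}\label{lem-kernel}
Let $q\notin\Sigma$. If $\ell(\Fr_q)\notin B$ for some Frobenius element at $q$, then the kernel of $r_{S\cup\{q\}}$ in degree $n$ is contained in $[\mf{h}_S,\mf{h}_S]$.
\end{lemma}

\begin{proof}
Choose $z$ with $\beta(z)=\ell(\Fr_q)$ such that $D=\pi(z)$ is regular. By Lemma~\ref{lem-duality}(2) and the choice of $\pi$, we have $D=D'\circ r$ for a derivation $D':\mf{g}_{\Sigma\cup\{q\}}\to V$. For $x\in\Sigma\setminus S$, the element $v_x$ acts trivially on $V$, and $D'(v_x)=0$ because $D(N_x)=0$. So $D'$ factors through $\mf{g}_{S\cup\{q\}}$.

Let $e\in\mf{e}_n$ and $k\in[\mf{h},\mf{h}]_n$ be such that $e+k$ maps to zero in $\mf{g}_{S\cup\{q\}}$. Then $D(e)=-D(k)$ lies in $(\mf{g}_SV^D)_n=\bigoplus_{i<n}\mf{s}_{n-i}\otimes V_i^D$. Thus $D_n(e)=0$, and $e=0$.
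\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
We will construct an open set $\Omega\subset\Gamma_\Sigma$ of measure one with the following property: for every $n\geq2$ there is a choice of $J$ and $\pi$, with $\max J=n$, such that $\ell(g)$ is defined and lies outside $B$ for all $g\in\Omega$.

This suffices. By Chebotarev's theorem, the places $q$ with a Frobenius element in $\Omega$ have density one. For such a $q$, the kernel $\mf{a}$ of $r_{S\cup\{q\}}$ lies in $[\mf{h}_S,\mf{h}_S]$, by Lemma~\ref{lem-kernel} and the hypothesis in degree one. The image $\mf{h}_S/\mf{a}$ is a subalgebra of a free Lie algebra, hence free by the Shirshov--Witt theorem \cite[Theorem~2.5]{R}. Hopf's formula gives $\mf{a}/[\mf{h}_S,\mf{a}]=H_2(\mf{h}_S/\mf{a})=0$. Since $\mf{a}$ is positively graded, $\mf{a}=0$.

For a single $n$, take $J=\{1,\dots,n\}$. By Lemma~\ref{lem-submersion}, the condition $\ell(g)\notin B$ defines an open set of measure one. It is therefore enough to treat, with one open set of measure one, almost all $n$ in a fixed class $n_0$ modulo $2(p-1)$. Here and below, ``almost all'' means all but finitely many positive $n$ in this class. We use $J=\{1,2,3,4,n\}$.

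\emph{Interpolation of the modules.} Let $R=\Q_p\langle s\rangle$. The character
$$
\psi=\chi^{n_0}\exp\bigl(s\log\chi^{2(p-1)}\bigr):\Gamma_\Sigma\to R^\times
$$
specializes to $\chi^n$ at the integer $s=(n-n_0)/(2p-2)$. We call this specialization at $n$. For a continuous representation of $\Gamma_\Sigma$ or $\Gamma_x$ on a finite free $R$-module, the cohomology groups are finitely generated over $R$, and $H^2(\Gamma_x,R(1))=R$ \cite[\S1]{P}. (For $p=2$, pass first to an open normal subgroup of finite cohomological dimension.) The ring $R$ is a principal ideal domain. By the long exact sequence, a basis of $H^1$ modulo torsion specializes at almost all $n$ to a basis of $H^1$ of the specialized representation.

Let $C=V(\{1,2,3,4\})$. For $n\geq6$, Definition~\ref{def-V} and \eqref{eq-der} show that $V(J)$ is the universal extension of $C$ by copies of $\Q_p(n)$. In other words, it is given by a basis of $H^1(\Gamma_\Sigma,C^\vee(n))$. A basis modulo torsion of $H^1(\Gamma_\Sigma,C^\vee\otimes R(\psi))$ thus defines an extension $\mc{V}$ of $C\otimes R$ by copies of $R(\psi)$, which specializes to $V(J)$ at almost all $n$. Put $\mc{W}=\mc{V}^\vee(1)$. In the same way, a basis modulo torsion of $H^1(\Gamma_\Sigma,\mc{W})$ defines an extension $\widetilde{\mc{W}}$ which specializes to $\widetilde W$ at almost all $n$. It also gives coordinates on $Y^\vee$.

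\emph{Interpolation of the equations of $B$.} Choose bases modulo torsion of $H^1(\Gamma_\Sigma,\mc{V})$, $H^1_{\loc}(\mc{V})$ and $H^1_{\loc}(R(1))$. In these bases, $\beta$ and the two maps in \eqref{eq-degree-one} are specializations of matrices over $R$. The map $\beta$ and the composite \eqref{eq-degree-one} are surjective at almost all $n$. Their matrices therefore have right inverses over $R'=R[1/\Delta]$ for some $\Delta\neq0$. In particular, we may take for $\pi$ the specializations of a matrix over $R'$.

For each $x\in S_p$, fix $\gamma_x\in\Gamma_x$ with $\chi(\gamma_x)$ of infinite order. Enlarging $\Delta$, we may assume that $\gamma_x-1$ is invertible on $\mc{V}\otimes R'$. It is also invertible on every quotient of $V$. Thus a class $D\in Z$ is represented by unique cocycles $z_x$ with $z_x(\gamma_x)=0$, and it vanishes in a quotient of $V$ exactly when these cocycles do. It follows that $V^D$ is spanned by the vectors
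$$
g\cdot z_x(\gamma),\qquad g\in\Gamma_\Sigma,\quad x\in S_p,\quad\gamma\in\Gamma_x.
$$
Their coordinates are specializations of linear forms in $D$ with coefficients in $R'$. By Lemma~\ref{lem-regular}, $D$ fails to be regular exactly when all $\mu\times\mu$ minors of these vectors vanish, and $\mu$ does not depend on $n$.

Let $\beta'$ be the right inverse of $\beta$. Substitute $D=\pi(\beta'b+(1-\beta'\beta)w)$ in the minors, and take the coefficients of the monomials in $w$. This gives homogeneous polynomials in $b$ over $R'$. Finitely many of them generate the same ideal as all of them. Clearing denominators, we obtain homogeneous polynomials $f_1,\dots,f_k$ over $R$ whose specializations define $B$ at almost all $n$.

\emph{Conclusion.} Let $G$ be the image of $\Gamma_\Sigma$ in $\GL(\widetilde{\mc{W}})$, written in a basis adapted to the filtration. The characters $\chi^{-1},\chi^{-2},\chi^{-3}$ and $\chi\psi^{-1}$ occur as diagonal entries. So the left side of \eqref{eq-ell} is the specialization of a vector of polynomials in the entries of $g$. Substituting this vector in $f_1,\dots,f_k$ gives polynomials $F_1,\dots,F_k$. At almost all $n$, the group $G$ specializes to $H$, and on $H^\circ$ the specialization of $F_i$ is an invertible function times $f_i\circ\ell$.

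Looking at one such $n$, we see that the common zeros of the $F_i$ in $G$ have measure zero. So Lemma~\ref{lem-zeros} applies. Let $\Omega$ be the set of $g\in\Gamma_\Sigma$ which map to the open set of that lemma and for which $\chi(g)$ has infinite order. It is open and has measure one.

Let $g\in\Omega$, and let $n$ be outside the finite set excluded above; this set does not depend on $g$. Suppose that $\ell(g)\in B$. Since $\ell$ is a submersion and $B$ has codimension at least two, the specializations of the $F_i$ generate a proper ideal of height at least two at the image of $g$ in $H$. This contradicts Lemma~\ref{lem-zeros}.
\end{proof}

\begin{corollary}\label{cor-free}
Let $S$ and $q$ be as in Theorem~\ref{thm-free}.
\begin{enumerate}
\item Let $x\mid p$. Every mixed Tate representation of $\Gamma_x$, assumed crystalline if $x\notin S$, is a subquotient of the $p$-adic realization of an object of $MT(\OO_{S\cup\{q\}})$.
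\item For $x\in S_p\setminus S$, expand each homogeneous component of $\log\eta_x^{ur}$ in a $\Q_p$-basis of $E_x$. The coefficients, for all these $x$ and all degrees together, freely generate a free Lie subalgebra of $\mf{g}_{S\cup\{q\}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the theorem, the local Tannaka group is a closed subgroup of the Tannaka group of $MT(\OO_{S\cup\{q\}})$ over $\Q_p$. Every representation of the former is then a subquotient of a representation of the latter \cite[Proposition~2.21]{DM}. Such a representation embeds in a sum of copies of the regular representation, hence in a finite dimensional one defined over $\Q$. This proves (1). The coefficients in (2) are the images of free generators of the $\mc{L}_x$.
\end{proof}

\subsection{Sharpness and open questions}

\subsubsection{}
The auxiliary place in Theorem~\ref{thm-free} is needed whenever $r_S$ is bijective in degree one. Indeed, in degree two the dimension of $\mf{h}_S$ then exceeds that of $\mf{g}_S$ by $d-r_2>0$. For example, let $E=\Q$ and $S=\{p,\ell\}$. Then $r_S$ is bijective in degree one, because $\log_p\ell\neq0$. So three is the least number of primes for which the semistable local Tannaka group embeds in the motivic one. This number is attained for every $p$, every $\ell\neq p$ and a set of third primes of density one.

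\subsubsection{}
Our results do not prove the $p$-adic period conjecture. They also say nothing on the kernel of the period map on $\Ext^1(\Q(0),\Q(n))$. For $E=\Q$ this is the problem of the non-vanishing of the $p$-adic zeta values at odd $n\geq3$; see \cite{A} for its relation to a period conjecture over $B_{cris}$. Finally, we do not know whether the exceptional set of places in Theorem~\ref{thm-free} is empty.

\end{document}
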